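\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title{Milnor's invariants and self $C_k$-moves via van Kampen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fleming and Yasuhara showed that a realizable Milnor invariant survives self $C_k$-moves exactly when none of its indices occurs more than $k$ times. We derive both directions from one application of van Kampen's theorem, which tells us what a move does to the longitudes. No cabling, zip construction or realization theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Milnor's higher linking numbers go back to two papers of the 1950s. The first \cite{m1} treats multi-indices without repetition, whose invariants do not change when a component crosses itself. The second \cite{m2} allows repetition, at the price of losing this property.

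Habiro's $C_k$-moves \cite{ha} measure how much is lost. Such a move involves $k+1$ strands, and is called a \emph{self $C_k$-move} \cite{sy} when they all belong to one component. These moves and isotopy generate \emph{self $C_k$-equivalence}, which for $k=1$ is link homotopy.

Write $r(I)$ for the largest multiplicity of an index in $I$. Call $\mu(I)$ \emph{realizable} if it is a well-defined nonzero integer for some link, that is, if $\mu_L(I)\neq0$ and the indeterminacy $\Delta_L(I)$ is zero for some $L$. Any first non-vanishing invariant is an example. (A nonzero residue class would not be enough; see Example \ref{residue}.) We give a new proof of the main theorem of Fleming and Yasuhara \cite{fy}.

\medskip

\textbf{Theorem \ref{main}.} \emph{A realizable Milnor invariant $\mu(I)$ is preserved by self $C_k$-equivalence if and only if $r(I)\le k$.}

\medskip

The proof in \cite{fy} passes to parallel copies of the components, splits a clasper by the zip construction, and applies Milnor's theorems on cables and on link homotopy. Its converse rests on Cochran's realization theorem \cite{co}. Both halves also need a clasper argument for removing leaves from a tree.

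We use none of these. If $N$ is the normal closure of a meridian of the moving component, then the move does not change the link group modulo $\Gamma_{k+1}N$, and it multiplies the longitude of that component by an explicit element of $\Gamma_kN$. That this element lies in $\Gamma_kN$ gives one direction. Its leading term gives the other.

The closest earlier work is that of Audoux, Meilhan and Yasuhara \cite{amy}, who characterize the invariants with $r(I)\le k$ using welded diagrams and arrow calculus. The quotients by $\Gamma_{k+1}N$, which generalize Milnor's reduced group, appear there. So do their relation to the Magnus expansion and the fact that a component's own longitude should be read modulo $\Gamma_kN$. Our first half is also an analogue of Habiro's theorem that $C_k$-moves preserve the invariants of length at most $k$ \cite[Theorem 7.2]{ha}. The sum over rotations in the second half is modeled on the familiar formula for the Milnor invariants of a tree \cite{co,hm}. What we add is the direct computation of a single move, and its use for both directions.

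\section{The effect of a self $C_k$-move}

Let $G$ be the group of an ordered oriented link $L=K_1\cup\dots\cup K_n$, with meridians $x_j$ and preferred longitudes $\lambda_j$. Write $\Gamma_p$ for the lower central series. Let $F$ be free on the $x_j$, and let $M$ be the Magnus expansion $x_j\mapsto1+X_j$. Multi-indices have length at least two, and $q$ exceeds all lengths under consideration.

We recall Milnor's definition \cite[Theorems 4--6]{m2}. The map $F\to G/\Gamma_qG$ is onto; choose words $v_j\in F$ representing the $\lambda_j$. Then $\mu_L(i_1\dots i_pj)$ is the coefficient of $X_{i_1}\cdots X_{i_p}$ in $M(v_j)$. The indeterminacy $\Delta_L(I)$ is the gcd of the $\mu_L(J)$, where $J$ is obtained from $I$ by deleting at least one index and rotating cyclically. The Milnor invariant is the residue class $\overline\mu_L(I)$ of $\mu_L(I)$ modulo $\Delta_L(I)$. This class and its modulus are independent of all choices, and are unchanged when $I$ is rotated (\emph{cyclic symmetry}). Note that $\mu_L(j\dots j)=0$, since $x_j$ has exponent sum zero in $v_j$.

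In any of our groups, $N$ denotes the normal closure of $x_1$. Let $\fa_p$ be the ideal of series whose monomials all contain $X_1$ at least $p$ times. In $F$ we have $M(\Gamma_pN)\subset1+\fa_p$, by induction on $p$. Since $\Gamma_pN\subset F$ maps onto $\Gamma_pN\subset G/\Gamma_qG$, we obtain the following.
\begin{itemize}
\item[(W)] If $v\in F$ represents $\lambda_j$ modulo $\Gamma_qG\cdot\Gamma_pN$, then $v_j$ can be chosen with $M(v_j)\equiv M(v)\pmod{\fa_p}$.
\end{itemize}

For a multi-index $J=j_1\dots j_m$ and a series $S$, let $\tr_J(S)$ be the sum of the coefficients in $S$ of the $m$ rotations of $X_{j_1}\cdots X_{j_m}$, counted with repetition. Clearly $\tr_J(ST)=\tr_J(TS)$. For $g\in F$ put $\tau_J(g)=\tr_J(M(g)X_1)$. If $1$ occurs $r$ times in $J$, then $r$ of the rotations end in $1$, so cyclic symmetry gives
\begin{equation}\label{tau}
\tau_J(v_1)=r\,\mu_L(J)\qquad\text{whenever }\Delta_L(J)=0.
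\end{equation}

We need three standard facts about $C_k$-moves, that is, surgeries on simple tree claspers of degree $k$.
\begin{itemize}
\item[(C1)] A $C_k$-move replaces the trivial $(k+1)$-string link in a ball $B$ by a string link $\sigma$ that is \emph{Brunnian}: it becomes trivial when any strand is removed \cite[\S1]{ty}.
\end{itemize}
Number the strands $0,\dots,k$ and put $\pi=\pi_1(B\setminus\sigma)$. Let $a_s$ and $b_s$ be the bottom and top meridians of strand $s$, and $\ell_s$ its preferred longitude, so that $b_s=\ell_s^{-1}a_s\ell_s$. By Stallings' theorem \cite{st,hl}, each $\pi/\Gamma_p\pi$ is the free nilpotent group on the $a_s$.
\begin{itemize}
\item[(C2)] For the \emph{one-branched} move, given by a linear tree, $\ell_0$ equals the left-normed commutator $[a_1,\dots,a_k]^{\pm1}$ modulo $\Gamma_{k+1}\pi$. Here $\sigma$ closes up to Milnor's link \cite[\S5]{m1}, \cite[\S7.1]{ha}. Both signs occur, as one sees by reversing a strand.
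\item[(C3)] A one-branched $C_{k+1}$-move is realized by two one-branched $C_k$-moves inside the same ball \cite[Remark 2.4]{ty}.
\end{itemize}

\begin{theorem}\label{main}
A realizable Milnor invariant $\mu(I)$ is preserved by self $C_k$-equivalence if and only if $r(I)\le k$.
\end{theorem}

\begin{proof}
Let $L'$ be obtained from $L$ by one self $C_k$-move, say on $K_1$. Expand $\ell_s$ by $a_t\mapsto1+A_t$. Removing any strand $t\neq s$ kills $\ell_s$, so every nonconstant monomial contains all $k$ variables $A_t$ with $t\ne s$. The expansion is therefore
\[
1+P_s+(\text{terms of degree}>k),
\]
where each monomial of $P_s$ contains each of these variables exactly once. By Magnus' theorem \cite[Chapter 5]{mks}, the absence of terms of degree $1,\dots,k-1$ means that $\ell_s\in\Gamma_k\pi$. Hence $b_s\equiv a_s$ modulo $\Gamma_{k+1}\pi$.

Put the base point on $\partial B$, choose the $x_j$ outside $B$, and set $Q(L)=G/\Gamma_{k+1}N$. The group of the tangle in $B$ maps into $N$. So in computing $Q$ by van Kampen's theorem we may first divide that group by its $\Gamma_{k+1}$. For $\sigma$ and for the trivial string link alike, the result is the free nilpotent group on the $a_s$, with $b_s=a_s$. Thus $Q(L')=Q(L)$, by an identification that fixes all loops outside $B$. In particular it fixes the $x_j$, and the $\lambda_j$ with $j\neq1$.

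The longitude of $K_1$ picks up $\ell_s$ as it runs along strand $s$. Let $h_s$ be the loop that follows $\lambda_1$ as far as this strand and then returns to the base point. Moving the inserted factors to the left, we find that in $Q$
\begin{equation}\label{move}
\lambda_1'=x_1^{e}\Bigl(\prod_{s}h_s\ell_sh_s^{-1}\Bigr)\lambda_1,
\qquad a_s=h_s^{-1}x_1h_s .
\end{equation}
The product is taken in order of passage, and lies in $\Gamma_kN$. The factor $x_1^e$ corrects the framing. If $k\ge2$ the product has linking number zero with $K_1$, so $e=0$. In all cases, $\lambda_1'\equiv\lambda_1$ modulo $\Gamma_kN$.

Apply (W) to the words chosen for $L'$, with $p=k$ for $j=1$ and $p=k+1$ otherwise. We get words for $L$ such that $\mu_L(J)=\mu_{L'}(J)$ for all $J$ in which $1$ occurs at most $k$ times. This set of multi-indices is closed under deletion and rotation, so the indeterminacies agree too. Thus
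\begin{itemize}
\item[($*$)] a self $C_k$-move on $K_1$ preserves $\overline\mu(J)$ if $1$ occurs at most $k$ times in $J$.
\end{itemize}
The same holds for every component. This proves invariance when $r(I)\le k$, whether or not $\mu(I)$ is realizable.

\medskip

Now let $\mu(I)$ be realizable, with $r(I)>k$. We shall change the unlink by one-branched self $C_k$-moves into a link with $\Delta(I)=0$ and $\mu(I)\neq0$. By (C3) we may increase $k$ until $r(I)=k+1$. After renumbering, $I$ then belongs to the set $\mathcal J$ of multi-indices that contain $1$ exactly $k+1$ times and also contain some other index. For $J\in\mathcal J$, the number $\tau_J(g)$ depends only on $M(g)$ modulo $\fa_{k+1}$. So $\tau_J$ is defined on $F/\Gamma_{k+1}N$, and it is additive on $\Gamma_kN$ because $\fa_k\fa_k\subset\fa_{k+1}$. It vanishes on powers of $x_1$.

Proposition \ref{comm} below provides $w\in\Gamma_kN\subset F$ with $\tau_I(w)\neq0$ and $\tau_J(w)=0$ for all $J\in\mathcal J$ shorter than $I$. Since $N$ is generated by the conjugates of $x_1$, modulo $\Gamma_{k+1}N$ we can write $w$ as a product of elements $c=[y_1,\dots,y_k]^{\pm1}$, each $y_s$ being such a conjugate.

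Start with the unlink and make one move for each factor $c$, as follows. At every stage $Q=F/\Gamma_{k+1}N$ and $\lambda_1\in\Gamma_kN$. Join the base point to $K_1$ by $k+1$ otherwise disjoint paths whose meridians represent $x_1,y_1,\dots,y_k$ in $Q$. In a regular neighborhood of these paths perform the move (C2), with $a_0=x_1$, $a_s=y_s$ for $s\ge1$, and $\ell_0=c$.

To see how $\tau_J(\lambda_1)$ changes, substitute $A_t=M(a_t)-1\in\fa_1$ in the $P_s$. Modulo $\fa_{k+1}$ we have $M(\ell_s)\equiv1+P_s$ and $A_s\equiv M(h_s)^{-1}X_1M(h_s)$. Hence
\[
\tau_J(h_s\ell_sh_s^{-1})=\tr_J\bigl(M(h_s)P_sM(h_s)^{-1}X_1\bigr)=\tr_J(P_sA_s).
\]
The coefficients of the $P_s$ are Milnor invariants of the closure of $\sigma$, whose shorter invariants vanish. By cyclic symmetry, $P_sA_s$ is obtained from $P_0A_0$ by rotating each monomial until it ends in $A_s$. So all $k+1$ of these traces equal $\tr_J(P_0A_0)=\tau_J(c)$, and by \eqref{move} the move adds $(k+1)\tau_J(c)$ to $\tau_J(\lambda_1)$.

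The final link $L_w$ therefore has $\tau_J(\lambda_1)=(k+1)\tau_J(w)$. By (W) and \eqref{tau},
\begin{equation}\label{result}
\mu_{L_w}(J)=\tau_J(w)\qquad\text{if } J\in\mathcal J\text{ and }\Delta_{L_w}(J)=0 .
\end{equation}
The invariants of $L_w$ with at most $k$ occurrences of $1$ vanish by ($*$), and $\mu(1\dots1)$ always vanishes. By induction on length, \eqref{result} now shows that $\mu_{L_w}(J)=0$ for all $J\in\mathcal J$ shorter than $I$. Hence $\Delta_{L_w}(I)=0$ and $\mu_{L_w}(I)=\tau_I(w)\neq0$, whereas every Milnor invariant of the unlink is zero.
\end{proof}

The construction is easy to follow by hand in the smallest case.

\begin{example}
Take $n=2$, $k=1$, $I=1221$ and $w=x_2x_1x_2^{-1}$, so that
\[
M(w)=1+(1+X_2)X_1(1-X_2+X_2^2-\cdots).
\]
The shorter members of $\mathcal J$ are the rotations of $112$, and $\tau_{112}(w)=1-1=0$. The coefficients of $X_1X_2^2$ and $X_2^2X_1$ give $\tau_I(w)=1+0=1$. So one self crossing change of the unlink, along a path that encircles $K_2$ once, produces $\mu(1221)=1$. This is the familiar invariant of the Whitehead link.
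\end{example}

\section{Further results on realizability}

It remains to supply the element $w$. This is the only step that uses a link realizing $\mu(I)$, and it does not depend on Theorem \ref{main}.

\begin{prop}\label{comm}
Suppose that $\mu(I)$ is realizable and that $1$ occurs $k+1\ge2$ times in $I$. Then there is $w\in\Gamma_kN\subset F$ with $\tau_I(w)\neq0$ and $\tau_J(w)=0$ for all $J$ shorter than $I$.
\end{prop}

\begin{proof}
Choose $L$ with $\Delta_L(I)=0$ and $\mu_L(I)\neq0$. Substitute $\exp(X_j)-1$ for each $X_j$ in $M(v_1)$ and take the logarithm. By the Baker--Campbell--Hausdorff formula, the result $\Lambda$ is a series of Lie monomials in the $X_j$ with rational coefficients.

Let $I'1$ be a rotation of $I$. The substitution only repeats letters, and the logarithm only concatenates monomials. So the coefficient in $\Lambda$ of the monomial indexed by $I'$ is $\mu_L(I'1)$, plus a polynomial without constant term in the $\mu_L(I''1)$, where $I''$ runs over the proper nonempty subsequences of $I'$. These numbers vanish because $\Delta_L(I)=0$. By \eqref{tau},
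\[
\tr_I(\Lambda X_1)=\tau_I(v_1)=(k+1)\mu_L(I)\neq0 .
\]
Hence $\tr_I(uX_1)\neq0$ for some Lie monomial $u$. It necessarily has $|I|-1$ letters, of which $k$ are $X_1$.

Let $w$ be the group commutator in the $x_j$ with the same bracketing as $u$. Then $M(w)=1+u+(\text{higher terms})$, which gives both assertions about $\tau$. Finally $w\in\Gamma_kN$, because each $\Gamma_pN$ is normal in $F$ and $[\Gamma_pN,\Gamma_{p'}N]\subset\Gamma_{p+p'}N$.
\end{proof}

The definition of realizability in \cite{fy} asks that $\mu_L(I)\neq0$ and does not mention the indeterminacy. A classical computation shows that it cannot be read as a condition on residue classes.

\begin{example}\label{residue}
Let $L$ have two components with linking number $l$. Killing $x_2$ turns $v_2$ into $x_1^l$, so $\mu_L(112)=\binom l2$, while $\Delta_L(112)=|l|$. For $l=2$ the residue class $\overline\mu_L(112)$ is nonzero. Yet this class is always determined by $l$, so it is a self $C_1$-invariant although $r(112)=2$. The ``only if'' direction would thus be false under that reading.
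\end{example}

The proof of ($*$) used nothing about the move except (C1). The invariants with $r(I)\le k$ are therefore preserved by inserting any Brunnian $(k+1)$-string link into the strands of one component. In the other direction, Example \ref{residue} raises a question that we do not address: which of the invariants with $r(I)>k$ that occur only as torsion classes are preserved by self $C_k$-moves?

\end{document}
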